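\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{Property (FA) for automorphism groups of\\ right-angled Artin and Coxeter groups}
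\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite graph, we determine whether the automorphism group and the outer automorphism group of the associated right-angled Artin or Coxeter group have Serre's Property (FA). The property fails exactly when the graph contains one of four explicit configurations preserved by all of its symmetries. In every other case, all actions on real trees have a fixed point.
\end{abstract}

\section{Introduction}

Serre's Property (FA) \cite{Serre} asks that a group fix a point whenever it acts on a simplicial tree. For a finitely generated group this says that there is no non-trivial splitting as an amalgam or an HNN extension. Asking the same of isometric actions on real trees gives Property (F$\R$), which is strictly stronger \cite{Minasyan}.

The groups $\GL(n,\Z)$, $\Aut(F_n)$ and $\Out(F_n)$ have both properties when $n\geq3$, by work of Serre \cite{Serre}, Bogopolski \cite{Bogopolski} and Culler and Vogtmann \cite{CV}. They are the extreme cases among the (outer) automorphism groups of right-angled Artin groups $A_\Gamma$, and Charney and Vogtmann \cite{ChV1} asked in general how far the properties common to the two extremes persist in between. For right-angled Coxeter groups $W_\Gamma$, Varghese \cite{Varghese} proved that $\Aut(W_\Gamma)$ has Property (FA) when $\Gamma$ has no edges and at least four vertices. This has been extended to other free products by Leder \cite{Leder} and Andrew \cite{Andrew}, who settled all free products of finite groups, and to higher dimensions by Chen, Zhang and Zhao \cite{CZZ}. These results on free products do not apply when $\Gamma$ is connected.

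For general graphs, most attention has gone to Kazhdan's Property (T) and to the quotients of finite index subgroups \cite{AMP,GS,Sale,SS}. This leaves Property (FA) undecided. Property (T) implies it \cite{Watatani}, but a group with Property (FA) may well have a finite index subgroup mapping onto a free group. In the Coxeter case $\Out(W_\Gamma)$ never has Property (T) unless it is finite \cite{SS}. We give a complete answer for both families.

\begin{cor}\label{cor:main}
Let $\Gamma$ be a finite graph, let $G$ be $A_\Gamma$ or $W_\Gamma$, and let $\cO$ be $\Aut(G)$ or $\Out(G)$. The following are equivalent:
\begin{enumerate}
\item $\cO$ has Property (FA);
\item $\cO$ has Property (F$\R$);
\item $\Gamma$ has no obstruction for $\cO$, in the sense of Definition \ref{def:obs}.
\end{enumerate}
In particular, there is an algorithm deciding from $\Gamma$ whether $\cO$ splits.
\end{cor}

The definition needs a little notation, which we keep throughout. The graph $\Gamma$ is simplicial, with non-empty vertex set $V$. We write $u\leq v$ if $\lk(u)\subseteq\st(v)$ in the Artin case, and if $\st(u)\subseteq\st(v)$ in the Coxeter case. A \emph{$v$-component} is a connected component of $\Gamma\setminus\st(v)$. When $\cO=\Aut(G)$ we give every vertex one more, formal, component $\{\infty\}$, fixed by $\Aut(\Gamma)$. In the Artin case a component consisting of a single vertex of $\Gamma$ is \emph{small}. All other components, including all those in the Coxeter case, are \emph{large}. Finally, $\Delta(S)$ is the set of vertices $v$ for which $S$ is a $v$-component.

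\begin{defn}\label{def:obs}
An \emph{obstruction} for $\cO$ is any one of the following.
\begin{enumerate}[label=(O\arabic*)]
\item A large component $S$ preserved by $\Aut(\Gamma)$, and disjoint non-empty subsets $K_1,\dots,K_r$ of $\Delta(S)$, with $r\geq2$, which are permuted by $\Aut(\Gamma)$. For each $v\in K_i$ we require that $\bigcup_{j\neq i}K_j$ lies in a single $v$-component, and that $K_i$ contains every $x\in\Delta(S)$ with $x\leq v$.
\item A set $N\subseteq V$ and three components $C_1,C_2,C_3$ of $\Gamma\setminus N$, permuted by $\Aut(\Gamma)$, each containing a vertex adjacent to all of $N$. In the Artin case we also require that no vertex has link equal to $N$.
\item (Artin case only.) Two distinct vertices $u\leq v$ such that $\Aut(\Gamma)$ preserves $\{u,v\}$ and no third vertex $x$ satisfies $u\leq x\leq v$.
\item (Artin case only.) A vertex $v$ fixed by $\Aut(\Gamma)$, and a non-zero function $\lambda$ from the $v$-components to $\Z$, with sum zero, which each element of $\Aut(\Gamma)$ sends to $\pm\lambda$. For each $x\neq v$ with $x\leq v$ we require that
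\begin{enumerate}[label=(\alph*)]
\item $\sum_{C\subseteq C'}\lambda(C)=0$ for every $x$-component $C'$ not containing $v$;
\item $\lambda(\{u\})=0$ for every small $v$-component $\{u\}$ with $u\neq x$ and $u\leq x$.
\end{enumerate}
\end{enumerate}
\end{defn}

Once the signs are chosen, (O4) is a homogeneous linear system with integer coefficients. So it can be checked effectively, and a real solution is as good as an integral one.

Corollary \ref{cor:main} combines our two main theorems. The first provides fixed points:

\begin{restatable*}{thm}{sufficient}\label{thm:sufficient}
If $\Gamma$ has no obstruction for $\cO$, then $\cO$ has Property (F$\R$).
\end{restatable*}

The second provides actions:

\begin{restatable*}{thm}{necessary}\label{thm:necessary}
If $\Gamma$ has an obstruction for $\cO$, then $\cO$ acts on a simplicial tree without a global fixed point.
\end{restatable*}

Since an obstruction has to be preserved by $\Aut(\Gamma)$, symmetry works in favour of Property (FA). The most symmetric graphs give a particularly simple answer.

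\begin{restatable*}{cor}{transitive}\label{cor:transitive}
Let $\Gamma$ be vertex-transitive, with $k$ connected components, and in the Artin case suppose that it has at least two edges. Then $\Aut(G)$ has Property (FA) if and only if $k\notin\{2,3\}$, and $\Out(G)$ has it if and only if $k\neq3$.
\end{restatable*}

To prove Theorem \ref{thm:sufficient} we compare the fixed trees of generating subgroups two at a time, playing commutation against symmetry, as Andrew does for free products \cite{Andrew}. For a general graph some pairs may have no common fixed point, and the main work is to read an obstruction off the tree when this happens.

The actions in Theorem \ref{thm:necessary} have several precedents. Obstructions (O1) and (O2) lead to the actions on trees that are familiar for free products of two and three factors \cite{CG,Leder,Andrew}. We reach them by restriction and projection maps, in the manner of \cite{ChV2,GS,SS}. Obstructions (O3) and (O4) are equivariant counterparts of conditions under which Aramayona and Mart\'inez-P\'erez \cite{AMP} and Sale \cite{Sale} map a finite index subgroup onto $\Z$.

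\begin{rem}
None of the four obstructions can be left out. For $\cO=\Aut(A_\Gamma)$, the groups $\Z^3*\Z^3$, $\Z^3*\Z^3*\Z^3$, $\Z^2$ and $\Z^3*\Z$ have only (O1), only (O2), only (O3) and only (O4) respectively.
\end{rem}

\section{Background}

\subsection{Actions on trees}

Groups act on the left. A subgroup is \emph{elliptic} if it fixes a point, in which case its fixed set is a closed subtree. The \emph{bridge} between two disjoint closed subtrees is the shortest segment joining them. We use the following standard facts; see \cite{Serre} and Section 1 of \cite{CM}.

\begin{lem}\label{lem:trees}
Suppose a group acts by isometries on a real tree.
\begin{enumerate}
\item Finitely many subtrees which meet pairwise have a common point.
\item If $g$ and $h$ are elliptic with disjoint fixed sets, then $gh$ is hyperbolic and its axis contains the bridge between these sets. A finitely generated subgroup with no hyperbolic element is elliptic.
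\item An elliptic subgroup preserving a closed subtree fixes a point of it. So if $H$ and $K$ are elliptic and $K$ normalises $H$, then $\langle H,K\rangle$ is elliptic.
\item If $h$ commutes with a hyperbolic element $g$, then $h$ acts on the axis of $g$ by a translation. So either $h$ fixes this axis pointwise, or $h$ is hyperbolic with the same axis.
\end{enumerate}
\end{lem}

\subsection{Automorphisms of right-angled groups}

The group $A_\Gamma$ is generated by $V$, with adjacent vertices commuting, and $W_\Gamma$ is its quotient by the squares of the vertices. The relation $\leq$ is a preorder. We call $u$ and $v$ \emph{equivalent} if $u\leq v\leq u$; exchanging two equivalent vertices is an automorphism of $\Gamma$. An equivalence class spans either a complete graph or, in the Artin case only, a graph with no edges.

\begin{thm}[Servatius \cite{Servatius}, Laurence \cite{Laurence}; for both cases see \cite{CorG}]\label{thm:gens}
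The group $\Aut(G)$ is generated by $\Aut(\Gamma)$ and the following automorphisms, each of which fixes the vertices not mentioned:
\begin{itemize}
\item in the Artin case, the inversions $\iota_v\colon v\mapsto v^{-1}$;
\item the transvections $u\mapsto uv$ and $u\mapsto v^{-1}u$, for distinct $u\leq v$;
\item the partial conjugations $\pi^v_C\colon x\mapsto v^{-1}xv$ $(x\in C)$, for $C$ a component of $\Gamma\setminus\st(v)$.
\end{itemize}
\end{thm}

Let $Q$ be the finite group generated by $\Aut(\Gamma)$ and the inversions, and write $\tau_u^v$ for $u\mapsto uv$. If $u$ and $v$ are adjacent we call $\tau_u^v$ a \emph{twist}. The other transvections correspond to the small $v$-components $\{u\}$. We cut each of these into two \emph{halves} $u^+$ and $u^-$, and put
\[
\pi^v_{u^+}=\tau_u^v,\qquad \pi^v_{u^-}=\iota_u\tau_u^v\iota_u\colon u\mapsto v^{-1}u .
\]
The \emph{pieces} of $v$ are its large components and the halves of its small ones.

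When $\cO=\Aut(G)$, let $\pi^v_{\{\infty\}}$ be the inner automorphism $x\mapsto vxv^{-1}$. It can be handled like any other partial conjugation: if $\infty$ is viewed as a new free generator, then $\Aut(G)$ embeds in $\Out(G*\langle\infty\rangle)$, and this element becomes the class of $\infty\mapsto v^{-1}\infty v$. For either choice of $\cO$ we now have
\begin{equation}\label{eq:product}
\prod_{C\text{ a piece of }v}\pi^v_C=1\quad\text{in }\cO.
\end{equation}

Let $M(v)\leq\cO$ be generated by the twists $\tau^v_u$ and the elements $\pi^v_C$, for $C$ a piece of $v$. We call these its \emph{standard generators}. The \emph{support} of a standard generator is the large component it conjugates, or the vertex it transvects. The groups $M(v)$ are abelian, and finite in the Coxeter case. They are normalised by the inversions and permuted by $\Aut(\Gamma)$, and together with $Q$ they generate $\cO$.

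For $w\neq v$, let $M(v;w)$ be generated by the standard generators of $M(v)$ whose support does not contain $w$; these are its standard generators. By \eqref{eq:product},
\begin{equation}\label{eq:omit}
M(v)=\begin{cases}\langle M(v;w),\tau^v_w\rangle&\text{if }w\leq v,\\ M(v;w)&\text{otherwise.}\end{cases}
\end{equation}
If $w\notin\st(v)$, write $D_v(w)$ for the $v$-component containing $w$. For $C\subseteq V$, write $\partial C$ for the set of vertices outside $C$ with a neighbour in $C$. So $\partial C\subseteq\lk(v)$ when $C$ is a $v$-component.

The next two lemmas contain the relations we need. They are well known (compare \cite{GPR,DW,Sale}), but we give proofs to suit our notation.

\begin{lem}\label{lem:commute}
Let $v\neq w$. A standard generator of $M(v;w)$ commutes with a standard generator of $M(w;v)$, unless $v$ and $w$ are non-adjacent and the generators are $\pi^v_S$ and $\pi^w_S$ for a common piece $S$.
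\end{lem}
\begin{proof}
Both generators fix $v$ and $w$, and multiply other vertices on the left and right by powers of these. So they commute if $v$ and $w$ do, if their supports are disjoint, or if they belong to opposite halves of one vertex.

Suppose $v$ and $w$ are not adjacent. A $v$-component $C\neq D_v(w)$ misses $\st(w)$. If $\partial C\subseteq\st(w)$ then it is a $w$-component, and otherwise it is joined to $v$ outside $\st(w)$ and lies in $D_w(v)$. If $\tau^v_u$ is a twist then $\st(u)\subseteq\st(v)$, so $u\notin\st(w)$ and $u\in D_w(v)$. No standard generator of $M(w;v)$ has support meeting $D_w(v)$. So the two supports can meet only if they are the same common component.
\end{proof}

\begin{lem}\label{lem:relation}
Let $u\leq v$ be distinct, let $\tau=\tau^v_u$, and let $\theta$ be a standard generator of $M(u;v)$. Replacing the multiplier $u$ by $v$ in the formula for $\theta$ gives an element $\bar\theta\in M(v;u)$, and
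\[
\tau\theta\tau^{-1}=\theta\bar\theta,\qquad \theta^{-1}\tau\theta=\bar\theta\tau .
\]
If $u$ and $v$ are adjacent then $\theta$ and $\bar\theta$ commute. If not, then $\theta=\pi^u_S$ and $\bar\theta=\pi^v_S$ for a common piece $S$.
\end{lem}
\begin{proof}
If $u$ and $v$ are adjacent then $\st(u)\subseteq\st(v)$, so $C\setminus\st(v)$ is a union of $v$-components for each $u$-component $C$. With the transitivity of $\leq$ this gives $\bar\theta\in M(v;u)$, and Lemma \ref{lem:commute} applies. If they are not adjacent then $D_v(u)=\{u\}$, and the previous proof shows that the support of $\theta$ is a common component. The first relation is checked on vertices, and the second is a rearrangement of it.
\end{proof}

\subsection{Special subgroups}

For $U\subseteq V$, let $G_U$ be the subgroup generated by $U$, and let $U^\perp$ be the set of vertices adjacent to every vertex of $U$. The normaliser of $G_U$ is $G_{U\cup U^\perp}=G_U\times G_{U^\perp}$ \cite[Proposition 3.13]{AM}. We call $U$ \emph{upward closed} if $x\in U$ and $x\leq y$ imply $y\in U$. In that case every transvection preserves $G_U$.

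\begin{lem}\label{lem:large}
Let $S\neq\{\infty\}$ be a large component and let $U=S\cup\partial S$. Then $U$ is upward closed, $G_U$ is its own normaliser, and for every $x\notin U$ the set $U\setminus\st(x)$ contains $S$ and lies in a single $x$-component.
\end{lem}
\begin{proof}
The set $U$ consists of the vertices whose star meets $S$. In the Artin case $S$ is connected with at least two vertices, so the link of every vertex of $U$ also meets $S$. This gives the first claim. It also gives $U^\perp=\emptyset$, and so the second. If $x\notin U$ then $\st(x)$ misses $S$, and so $U\setminus\st(x)$ is connected.
\end{proof}

\begin{lem}\label{lem:projection}
Let $N\subseteq V$ be upward closed and let $\Lambda\subseteq N^\perp$, with both preserved by $\Aut(\Gamma)$. Suppose there are no $x\in(N\cup N^\perp)\setminus\Lambda$ and $y\in\Lambda$ with $x\leq y$. Put $P=G_{N\cup N^\perp}$, let $\rho\colon G\to G_\Lambda$ be the retraction killing $V\setminus\Lambda$, and let $\cA$ be the group of automorphisms of $G$ preserving $G_N$ and $P\cap\ker\rho$. Then
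\[
\Theta\colon\cA\to\Aut(G_\Lambda),\qquad\Theta(\varphi)=\rho\circ\varphi|_{G_\Lambda}
\]
is a homomorphism. The group $\cA$ contains $Q$, every transvection, and every partial conjugation which preserves $G_N$.
\end{lem}
\begin{proof}
An automorphism preserving $G_N$ preserves its normaliser $P$, and $\Theta$ is the induced action on $P/(P\cap\ker\rho)\cong G_\Lambda$. The claim about $Q$ is clear, and partial conjugations preserve $\ker\rho$. A transvection preserves $G_N$, and so $P$. By hypothesis, it and its inverse send each vertex of $(N\cup N^\perp)\setminus\Lambda$ into $\ker\rho$, and these vertices normally generate $P\cap\ker\rho$ in $P$.
\end{proof}

Note that $\Theta$ kills a transvection unless both its vertices are in $\Lambda$. It kills $\pi^x_C$ if $x\notin\Lambda$, and otherwise sends it to the automorphism conjugating $C\cap\Lambda$ by $x$.

\section{Sufficient conditions}

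This section is devoted to the fixed point theorem.

\sufficient

Throughout the section $\cO$ acts on a real tree $T$, and we assume that $\Gamma$ has no obstruction of type (O3). We write $F_v$ for the fixed set of $M(v)$. We begin with the automorphisms that stay inside one equivalence class.

\begin{lem}\label{lem:class}
Let $X$ be an equivalence class. The subgroup $E(X)$ generated by the inversions and transvections involving only vertices of $X$ is elliptic.
\end{lem}
\begin{proof}
This group is finite in the Coxeter case, or if $|X|=1$. Otherwise it is a quotient of $\Aut(F_{|X|})$, which has Property (F$\R$) if $|X|\geq3$ \cite{CV}. Suppose $|X|=2$. As there is no obstruction (O3), some graph automorphism moves $X$ to a different class $X'$. Then $E(X')$ is conjugate to $E(X)$ and commutes with it. If $E(X)$ were not elliptic it would contain a hyperbolic element. But $E(X')$, like $\Aut(F_2)$, is generated by elements of finite order, so by Lemma \ref{lem:trees}(4) it would fix the axis of that element. So $E(X')$, and hence $E(X)$, would be elliptic after all.
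\end{proof}

Next we describe the only way in which two of the trees $F_v$ can miss each other.

\begin{prop}\label{prop:pair}
Suppose $F_v$ and $F_w$ are non-empty and disjoint. Then $v$ and $w$ are non-adjacent and incomparable, and they have a large common component $S$ with the following property. For any interior point $p$ of the bridge between $F_v$ and $F_w$, the standard generators of $M(v)$ which move $p$ are exactly $\pi^v_S$ and $\pi^v_{D_v(w)}$, and those of $M(w)$ are exactly $\pi^w_S$ and $\pi^w_{D_w(v)}$.
\end{prop}
\begin{proof}
Let $B=\langle M(v;w),M(w;v)\rangle$. By Lemma \ref{lem:commute}, $B$ is generated by finitely many pairwise commuting subgroups. Each of them is either cyclic and elliptic or, when $v$ and $w$ are non-adjacent, of the form $B_S=\langle\pi^v_S,\pi^w_S\rangle$ for a common piece $S$. So $B$ is elliptic provided every $B_S$ is.

Suppose first that $v\leq w$. By Lemma \ref{lem:relation}, $\pi^v_S\pi^w_S$ is conjugate to $\pi^v_S$, so each $B_S$ is elliptic by Lemma \ref{lem:trees}(2). Hence $B$ is elliptic. Lemma \ref{lem:relation} also shows that $\tau^w_v$, which centralises $M(w)$, normalises $B$. If $w\leq v$ as well, the same holds for $\tau^v_w$. These one or two transvections generate an elliptic group, since it lies in $M(w)$ or in a group $E(X)$. By \eqref{eq:omit} and Lemma \ref{lem:trees}(3), $\langle M(v),M(w)\rangle$ is elliptic, a contradiction.

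So $v$ and $w$ are incomparable, and $B=\langle M(v),M(w)\rangle$ is not elliptic. Then they are non-adjacent and some $B_S$ is not elliptic. The element $\pi^v_S\pi^w_S$ is hyperbolic, and its axis contains the bridge $I$ from $\Fix(\pi^v_S)$ to $\Fix(\pi^w_S)$. All the other standard generators of $M(v;w)$ and $M(w;v)$ are elliptic and commute with this element, so they fix $I$ pointwise. It follows that the endpoints of $I$ lie in $F_v$ and $F_w$, so $I$ is the bridge between them. The list of generators moving $p$ now comes from \eqref{eq:product}.

Finally, if $S$ were a half $u^\pm$, then $\iota_u$ would conjugate $B_S$ to $B_{u^\mp}$, which fixes $I$. So $S$ is a large component.
\end{proof}

Since $v$ and $w$ are incomparable, $D_v(w)$ and $D_w(v)$ are also large. So the tree picks out two large components at each of these vertices. The following definition records how such pairs fit together.

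\begin{defn}
A \emph{labelled family} consists of disjoint non-empty sets $K_1,\dots,K_r\subseteq V$, with $r\geq2$, which are permuted by $\Aut(\Gamma)$, and an $\Aut(\Gamma)$-equivariant choice of a set $L(v)$ of two large $v$-components for each $v\in\bigcup K_i$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item if $v\in K_i$ and $w\in K_j$ with $i\neq j$, then $v$ and $w$ are non-adjacent and have a common component $S(v,w)$ with $L(v)=\{S(v,w),D_v(w)\}$ and $L(w)=\{S(v,w),D_w(v)\}$;
\item if $v\in K_i$, $x\leq v$, and some member of $L(v)$ is an $x$-component, then $x\in K_i$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:family}
If there is a labelled family, then $\Gamma$ has an obstruction of type (O1) or (O2).
\end{lem}
\begin{proof}
If $S(v,w)$ is the same set $S$ for all pairs, then $S$ is preserved by $\Aut(\Gamma)$, and (L1) and (L2) give (O1).

Otherwise, since the complete multipartite graph on the $K_i$ is connected, there are $v,w,w'$ with $S(v,w)\neq S(v,w')$. Put $C_3=S(v,w)$ and $C_2=S(v,w')$, so that $L(v)=\{C_2,C_3\}$, $w\in C_2$ and $w'\in C_3$. We have $\partial C_3\subseteq\lk(v)\cap\lk(w)\subseteq\partial C_2$, and by symmetry these boundaries are equal; call them $N$. Then $C_2$ and $C_3$ are components of $\Gamma\setminus N$. Let $C_1$ be the component containing $v$. Since $v$ is adjacent to all of $N$, also $\partial C_1=N$.

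Call $y\in\bigcup K_i$ \emph{good} if it lies in some $C_a\cap N^\perp$ and $L(y)$ consists of the other two of $C_1,C_2,C_3$. The vertex $v$ is good. Suppose $y\in C_a$ is good and $y'$ is in a different set of the family. By (L1), $y'$ lies in one member $C_b$ of $L(y)$, and the other member $C_c$ is a $y'$-component. So $y'\in N^\perp$. Then $N\subseteq\st(y')\subseteq C_b\cup N$, which gives $D_{y'}(y)=C_a$, and so $y'$ is good. Hence every vertex of the family is good. The components appearing in labels are therefore exactly $C_1,C_2,C_3$, so $\Aut(\Gamma)$ permutes them, and each meets $N^\perp$.

In the Artin case, suppose that $\lk(x)=N$. Then $x\leq v$ and $x\leq w$. Also $\{x\}$ is a component of $\Gamma\setminus N$ different from the large component $C_3$, so $C_3$ is an $x$-component. As $C_3\in L(v)\cap L(w)$, (L2) puts $x$ in two different sets of the family. This is impossible, so we have (O2).
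\end{proof}

We now split into two cases, according to whether all the groups $M(v)$ are elliptic.

\begin{prop}\label{prop:elliptic}
If every $M(v)$ is elliptic but $\cO$ is not, then there is a labelled family.
\end{prop}
\begin{proof}
The finite group $Q$ fixes a point $o$ and permutes the trees $F_v$. If these met pairwise, their intersection would be a non-empty $Q$-invariant closed subtree, and so would contain a global fixed point. So some $F_v$ and $F_w$ are disjoint. Choose an interior point $p\neq o$ of the bridge between them. After exchanging $v$ and $w$ if necessary, the component $H$ of $T\setminus\{p\}$ containing $F_v$ does not contain $o$. Each $q\in\Aut(\Gamma)$ satisfies $d(o,qp)=d(o,p)$, so either $qH=H$ and $qp=p$, or $qH$ misses $H\cup\{p\}$.

If $\Aut(\Gamma)$ preserves $H$, put $p_1=p_2=p$ and
\[
K_1=\{u:F_u\subseteq H\},\qquad K_2=\{u:F_u\cap(H\cup\{p\})=\emptyset\}.
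\]
If not, let $q_1H,\dots,q_rH$ be the distinct translates of $H$, and put $p_i=q_ip$ and $K_i=\{u:F_u\subseteq q_iH\}$. In both cases the $K_i$ are disjoint, non-empty and permuted by $\Aut(\Gamma)$. Moreover, if $u\in K_i$ and $u'\in K_j$ with $i\neq j$, then $p_i$ and $p_j$ are interior points of the bridge between $F_u$ and $F_{u'}$.

For $u\in K_i$, let $L(u)$ be the set of pieces $C$ such that $\pi^u_C$ moves $p_i$. This choice is equivariant. By Proposition \ref{prop:pair} it consists of two large components and satisfies (L1), and every transvection $\tau^u_x$ fixes $p_i$.

For (L2), let $u\in K_i$, let $x\leq u$ with $x\neq u$, and suppose $C\in L(u)$ is an $x$-component. Lemma \ref{lem:relation} gives
\[
\tau^u_x\,\pi^x_C\,(\tau^u_x)^{-1}=\pi^x_C\,\pi^u_C .
\]
Since $\tau^u_x$ fixes $p_i$ and $\pi^u_C$ does not, $\pi^x_C$ must move $p_i$. So $p_i\notin F_x$. But $F_x$ meets $F_u$ by Proposition \ref{prop:pair}, as $x$ and $u$ are comparable. The two trees therefore lie in the same component of $T\setminus\{p_i\}$, and $x\in K_i$.
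\end{proof}

This is all that is needed for Coxeter groups. For Artin groups there is a second case, in which the inversions do most of the work.

\begin{prop}\label{prop:hyperbolic}
If some $M(v)$ is not elliptic, then there is a labelled family or an obstruction of type (O4).
\end{prop}
\begin{proof}
We are in the Artin case. By Lemma \ref{lem:trees}, the abelian group $M(v)$ acts on a unique line $\ell_v$ by translations, given by a non-zero homomorphism $\lambda\colon M(v)\to\R$. The translation length of $g\in M(v)$ is $|\lambda(g)|$. An element normalising $M(v)$ preserves $\ell_v$, and so sends $\lambda$ to $\pm\lambda$.

Let $x\leq v$ with $x\neq v$, and let $\theta$ be a standard generator of $M(x;v)$. By Lemma \ref{lem:relation}, $\theta$ conjugates $\tau^v_x$ to $\bar\theta\tau^v_x$. Comparing translation lengths, we see that
\begin{equation}\label{eq:dichotomy}
\text{either }\lambda(\bar\theta)=0,\quad\text{or }\lambda(\bar\theta)=-2\lambda(\tau^v_x)\neq0\text{ and $\theta$ preserves and reverses }\ell_v .
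\end{equation}

It follows that no other vertex $x$ is equivalent to $v$. For if one were, then $\lambda$ would vanish on $\tau^v_x$ by Lemma \ref{lem:class}. Exchanging $x$ and $v$ shows that every standard generator of $M(v;x)$ has the form $\bar\theta$, so \eqref{eq:dichotomy} and \eqref{eq:omit} would give $\lambda=0$.

\emph{Case 1: $\Aut(\Gamma)$ does not fix $v$.} Let $w=qv\neq v$ with $q\in\Aut(\Gamma)$. Since $q$ has finite order, $v$ and $w$ would be equivalent if they were comparable. So they are incomparable, $M(v)=M(v;w)$ and $M(w)=M(w;v)$. The inversion $\iota_v$ inverts $M(v)$, so it reverses $\ell_v$. It centralises $M(w)$, so it fixes $\ell_w$ pointwise. Thus $\ell_v\neq\ell_w$, and no hyperbolic element of $M(v)$ commutes with a hyperbolic element of $M(w)$.

By Lemma \ref{lem:commute}, $v$ and $w$ are non-adjacent, and $M(v;w)$ and $M(w;v)$ each have just one hyperbolic standard generator, namely $\pi^v_S$ and $\pi^w_S$ for a common piece $S$. This piece is not a half, since the generators for opposite halves are conjugate. By \eqref{eq:product}, the hyperbolic standard generators of $M(v)$ are exactly $\pi^v_S$ and $\pi^v_{D_v(w)}$, and similarly for $w$.

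All of this applies to any two vertices in the orbit of $v$. Take the $K_i$ to be the singletons in this orbit, and let $L(u)$ be the set of pieces $C$ with $\pi^u_C$ hyperbolic. Then (L1) holds. If $x\leq v$ and $x\neq v$, then $\lambda(\tau^v_x)=0$, so by \eqref{eq:dichotomy} no member of $L(v)$ is an $x$-component. So (L2) holds too, and we have a labelled family.

\emph{Case 2: $\Aut(\Gamma)$ fixes $v$, and some $\iota_u$ with $u\neq v$ sends $\lambda$ to $-\lambda$.} The inversion $\iota_u$ commutes with every standard generator of $M(v)$ except the transvections of $u$, so $\lambda$ vanishes on all the others. Hence $u\leq v$ and $\lambda(\tau^v_u)\neq0$. Since $u$ is determined by $\pm\lambda$, it is fixed by $\Aut(\Gamma)$. If a third vertex satisfied $u\leq x\leq v$, then $\lambda(\tau^v_x)=0$, and \eqref{eq:dichotomy} with $\theta=\tau^x_u$ would give $\lambda(\tau^v_u)=0$. So $\{u,v\}$ is an obstruction of type (O3), contrary to our standing assumption.

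\emph{Case 3: $\Aut(\Gamma)$ fixes $v$, and every $\iota_u$ with $u\neq v$ preserves $\lambda$.} Since $\iota_u$ inverts a twist $\tau^v_u$, the map $\lambda$ vanishes on twists. It also takes equal values on opposite halves. So $\lambda(C):=\lambda(\pi^v_C)$ is a non-zero function on the $v$-components. It has sum zero by \eqref{eq:product}, and $\Aut(\Gamma)$ preserves it up to sign. If the first alternative of \eqref{eq:dichotomy} always holds, then taking $\theta$ to be a transvection gives condition (b) of (O4), and condition (a) for small $C'$. Taking $\theta=\pi^x_{C'}$ gives (a) for large $C'$, and we are done.

Suppose instead that the second alternative holds for some $x=u$ and some $\theta$. Then $\theta$ commutes with no hyperbolic element of $M(v)$. By Lemma \ref{lem:relation}, $u$ is not adjacent to $v$ and $\theta=\pi^u_S$ for a common piece $S$. By Lemma \ref{lem:commute}, $\pi^v_S$ is the only hyperbolic standard generator of $M(v;u)$. So $S$ is large, and the function $\lambda$ is non-zero exactly on $S$ and on the small component $\{u\}$. In particular $\Aut(\Gamma)$ preserves $u$, $S$ and $D=D_u(v)$. The component $D$ is large because $v\not\leq u$.

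We claim that the function on $u$-components with value $1$ on $S$, $-1$ on $D$ and $0$ elsewhere is an obstruction of type (O4) at $u$. Condition (b) is immediate. For (a), let $x\leq u$ with $x\neq u$. Then $x\leq v$, $x\neq v$ and $\lambda(\tau^v_x)=0$, so $S$ is not an $x$-component by \eqref{eq:dichotomy}. In particular $S\neq\{\infty\}$. Now $\st(x)$ misses $S$ and $D$, because $\lk(x)\subseteq\st(u)$ and $x$ either lies in $\st(u)$ or forms a small $u$-component. So some $n\in\partial S$ lies outside $\st(x)$. As $S$ is a $v$-component, $n$ is adjacent to $v\in D$. Thus $S$ and $D$ both lie in $D_x(v)$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Suppose there is no obstruction, and let $\cO$ act on a real tree. By Lemma \ref{lem:family} there is no labelled family. So every $M(v)$ is elliptic by Proposition \ref{prop:hyperbolic}, and then $\cO$ is elliptic by Proposition \ref{prop:elliptic}.
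\end{proof}

\section{Necessary conditions}

We now turn each of the four obstructions into an action.

\necessary

An action of $\Out(G)$ without a fixed point is also one of $\Aut(G)$, so we work with $\Out(G)$ whenever the formal component $\{\infty\}$ is not involved.

\begin{prop}\label{prop:O1}
If there is an obstruction of type (O1), then $\cO$ does not have Property (FA).
\end{prop}
\begin{proof}
Put $\Lambda=\bigcup K_i$. There are no edges between different $K_i$, so $G_\Lambda=G_{K_1}*\dots*G_{K_r}$. We first construct a homomorphism $\Theta\colon\cO\to\Aut(G_\Lambda)$. If $S=\{\infty\}$ then $\Delta(S)=V$, and Lemma \ref{lem:projection} applies with $N=\emptyset$ and $\cA=\Aut(G)$.

Otherwise let $N=\partial S$ and $U=S\cup N$, so that $\Delta(S)=N^\perp\setminus S$, and pick $v\in\Lambda$. The set $U$ is upward closed by Lemma \ref{lem:large}. If $n\in N$ and $n\leq y$, then $y\in U$ and $v\in\st(y)$, so $y\in N$. Hence $N$ is upward closed. A vertex of $(N\cup N^\perp)\setminus\Lambda$ lies in $U$ or in $\Delta(S)\setminus\Lambda$, and in neither case is it below a vertex of $\Lambda$. So Lemma \ref{lem:projection} applies.

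Let $\cB\leq\cA$ be the subgroup preserving $G_U$. It contains $Q$ and the transvections. It also contains the following partial conjugations $\pi^x_C$:
\begin{itemize}
\item if $x\in N$, all of them;
\item if $x\in S$, those with $C\neq D_x(v)$, since these fix $N$ pointwise;
\item if $x\notin U$, those with $S\not\subseteq C$, since these fix $U$ pointwise by Lemma \ref{lem:large}.
\end{itemize}
At most one is missing for each $x$, so $\cB$ maps onto $\Out(G)$. An inner automorphism in $\cB$ is conjugation by an element of $G_U$, by Lemma \ref{lem:large}, and is killed by $\Theta$ since $U\cap\Lambda=\emptyset$. So $\Theta$ descends to $\Out(G)$.

Let $\Pi\leq\Aut(G_\Lambda)$ be the group of automorphisms permuting the subgroups $G_{K_i}$. In both cases the image of $\Theta$ lies in $\Inn(G_\Lambda)\Pi$. Indeed $Q$ maps into $\Pi$, and so do the transvections, since vertices in different $K_i$ are incomparable. For $x\in K_i$, an $x$-component $C$ contains either none or all of the other $K_j$, so $\Theta(\pi^x_C)$ lies in $\Pi$ or differs from an element of $\Pi$ by conjugation by $x$. The image also contains $\Inn(G_\Lambda)$: for $x\in\Lambda$, the product of the $\pi^x_C$ over the components $C\neq S$ of $\Gamma\setminus\st(x)$ maps to conjugation by $x$.

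The factors of a free product are self-normalising and pairwise non-conjugate, so $\Inn(G_\Lambda)\Pi\cong G_\Lambda\rtimes\Pi$. This group acts on the Bass--Serre tree whose vertices are the elements $g\in G_\Lambda$ and the cosets $gG_{K_i}$, with $g$ joined to each $gG_{K_i}$. The subgroup $G_\Lambda$ has no fixed point there, and so neither does $\cO$.
\end{proof}

For three factors we use the outer space of a free product. We quote the case we need.

\begin{thm}[McCullough--Miller \cite{MM}; Guirardel--Levitt, Theorem 6.1 of \cite{GL}]\label{thm:contractible}
Let $B=B_1*B_2*B_3$, with each $B_i$ non-trivial and finitely generated. Consider the minimal metric simplicial $B$-trees with trivial edge stabilisers whose elliptic subgroups are exactly the subgroups of conjugates of the $B_i$. The space of these trees, up to scaling and with the weak topology, is contractible.
\end{thm}

The quotient graph of such a tree is either a tripod or a path with two edges. So the space is made of open triangles and their open sides, and it retracts onto the graph $\mathcal T$ which joins the centre of each triangle to the midpoints of its sides. By the theorem, $\mathcal T$ is a tree. The outer automorphisms of $B$ which permute the conjugacy classes of the $B_i$ act on it without inversions.

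\begin{prop}\label{prop:O2}
If there is an obstruction of type (O2), then $\cO$ does not have Property (FA).
\end{prop}
\begin{proof}
Put $\Lambda_i=C_i\cap N^\perp$, $\Lambda=\bigcup\Lambda_i$ and $B_i=G_{\Lambda_i}$, so that $G_\Lambda=B_1*B_2*B_3$. Both $N=\partial C_i$ and $\Lambda$ are preserved by $\Aut(\Gamma)$. If $n\in N$ and $n\leq y$, then $\st(y)$ meets both $C_1$ and $C_2$, so $y\in N$. Hence $N$ is upward closed. Suppose $x\in N^\perp\setminus C_i$ and $y\in\Lambda_i$ satisfy $x\leq y$. They are not adjacent, which is impossible in the Coxeter case. In the Artin case $\lk(x)\subseteq C_i\cup N$ forces $\lk(x)=N$, which is excluded. So Lemma \ref{lem:projection} applies, and vertices in different $\Lambda_i$ are incomparable.

Every $\pi^x_C$ with $x\in N$ preserves $G_N$. If $x\notin N$, choose $C_i$ not containing $x$. Then $(C_i\cup N)\setminus\st(x)$ is connected, so all but one of the $\pi^x_C$ fix $N$ pointwise. Thus $\cA$ maps onto $\Out(G)$. An inner automorphism in $\cA$ is conjugation by an element of $P$, so it has inner image. We obtain a homomorphism $\Out(G)\to\Out(G_\Lambda)$. For $x\in\Lambda_i$ the other two $C_j$ are $x$-components, so every generator has image permuting the conjugacy classes of the $B_i$. Hence $\Out(G)$ acts on $\mathcal T$.

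Choose $b_i\in\Lambda_i$ and put $g=b_1b_2$. The automorphism $\varphi=\Theta(\pi^{b_1}_{C_3}\pi^{b_2}_{C_3})$ fixes $B_1*B_2$ pointwise and conjugates $B_3$ by $g$. Let $Y$ be the $G_\Lambda$-tree, with unit edges, given by any vertex of $\mathcal T$. In $Y$ the element $g$ is hyperbolic and each $b_i$ fixes a single point $y_i$. So $\varphi^k(b_1b_3)=b_1g^{-k}b_3g^k$ has translation length $2d(y_1,g^{-k}y_3)$, which is unbounded in $k$. Therefore $\varphi$ does not preserve the length function of $Y$, and it fixes no vertex of $\mathcal T$.
\end{proof}

The last two obstructions concern only Artin groups.

\begin{prop}\label{prop:O3}
If there is an obstruction of type (O3), then $\cO$ does not have Property (FA).
\end{prop}
\begin{proof}
Let $U=\{x:u\leq x\}$. Both $U$ and $U\setminus\{u,v\}$ are upward closed and preserved by $\Aut(\Gamma)$. So their spans in $H_1(G;\Z)$ are preserved by $\Out(G)$, which acts on the quotient $\Z u\oplus\Z v$. If $u$ and $v$ are equivalent, the image is $\GL(2,\Z)$, which is a non-trivial amalgam. If not, it is the group of triangular matrices in $\GL(2,\Z)$, which maps onto the infinite dihedral group.
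\end{proof}

\begin{prop}\label{prop:O4}
If there is an obstruction of type (O4), then $\cO$ has an infinite virtually cyclic quotient, and so does not have Property (FA).
\end{prop}
\begin{proof}
Let $\Aut^1(G)$ be generated by the transvections and partial conjugations. It is normalised by $Q$, so it is normal of finite index in $\Aut(G)$, and it contains the inner automorphisms $c_g\colon y\mapsto g^{-1}yg$. Let $Z$ be the quotient of $H_1(G;\R)$ by the span of the upward closed set $\{y:y\not\leq v\}$, and write $[g]$ for the image in $Z$ of $g\in G$. Then $\Aut^1(G)$ acts on $Z$. As $v$ is fixed by $\Aut(\Gamma)$, no other vertex is equivalent to it, and so this action fixes $[v]$.

For each $v$-component $C\neq\{\infty\}$ with $\lambda(C)\neq0$ we construct a map $a_C\colon\Aut^1(G)\to Z$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $a_C(\varphi\psi)=a_C(\varphi)+\varphi\,a_C(\psi)$, and $a_C(c_g)=[g]$;
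\item if $C'$ is a component of $\Gamma\setminus\st(x)$ not containing $v$, then $a_C(\pi^x_{C'})$ is $[x]$ when $C\subseteq C'$ and $0$ otherwise;
\item $a_C$ vanishes on transvections, except that $a_{\{u\}}(\pi^v_{u^\pm})=\frac12[v]$ for a small component $\{u\}$.
\end{enumerate}

Suppose first that $C$ is large, and let $U=C\cup\partial C$. By Lemma \ref{lem:large}, transvections preserve $G_U$. A partial conjugation $\pi^x_{C'}$ preserves it if $x\in U$. If $x\notin U$, it agrees on $G_U$ with $c_x$ or with the identity, according to whether or not $C\subseteq C'$. So each $\varphi\in\Aut^1(G)$ sends $G_U$ to some $g^{-1}G_Ug$, where the coset $G_Ug$ is determined by $\varphi$. Since $U$ is upward closed and does not contain $v$, the image of $G_U$ in $Z$ is zero. So $a_C(\varphi)=[g]$ is well defined, and it satisfies (i)--(iii).

Now suppose that $C=\{u\}$ is small, and let $U=\{y:u\leq y\}$. By condition (b) no third vertex lies between $u$ and $v$, so $U\setminus\{u,v\}$ is upward closed. Killing it maps $G_U$ onto the free group $F$ on $u$ and $v$. Let $\cS$ be the group of those $\psi\in\Aut^1(G)$ which preserve $G_U$ and the kernel of this map, and which act on $F$ by
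\[
v\mapsto v,\qquad u\mapsto v^{-i}uv^{j}
\]
for some $i,j\in\Z$. Then $m(\psi)=(i+j)/2$ defines a homomorphism on $\cS$. Every transvection lies in $\cS$, and has $m=0$ apart from $m(\pi^v_{u^\pm})=\frac12$.

Consider $\pi^x_{C'}$ with $v\notin C'$. If $x\in U$ it lies in $\cS$, and has $m=0$ apart from $m(\pi^v_{\{u\}})=1$; note that $[x]=0$ here unless $x\in\{u,v\}$. If $x\notin U$, there is some $n\in\lk(u)\setminus\st(x)$, and $n$ lies in the star of every vertex of $U$. So $U\setminus\st(x)$ lies in one $x$-component, and $\pi^x_{C'}$ agrees on $G_U$ with $c_x$ or with the identity. If moreover $[x]\neq0$, then $x\leq v$ and so $u\notin\st(x)$; the first possibility then occurs exactly when $u\in C'$.

These partial conjugations generate $\Aut^1(G)$ together with the transvections and inner automorphisms. So every element of $\Aut^1(G)$ has the form $c_g\psi$ with $\psi\in\cS$, and we set
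\[
a_C(c_g\psi)=[g]+m(\psi)[v].
\]
To see that this is well defined, suppose $c_g\in\cS$. Then $g\in G_U\times G_{U^\perp}$, and the image in $F$ of its first coordinate commutes with $v$, so is some $v^k$. No vertex of $U\cup U^\perp$ other than $u$ and $v$ is below $v$; for $U^\perp$ this is because $u\notin\st(v)$. So $[g]=k[v]=m(c_g)[v]$, as required. Property (i) follows from $\psi c_h=c_{\psi(h)}\psi$, and (ii) and (iii) from the calculations above.

Now put $\alpha=\sum_{C\neq\{\infty\}}\lambda(C)a_C$, which satisfies the cocycle identity in (i). Let $x\neq v$. Either $[x]=0$ or condition (a) applies to $x$, so $\alpha(\pi^x_{C'})=0$ whenever $v\notin C'$. If $\cO=\Out(G)$, then $\alpha$ vanishes on all inner automorphisms because $\lambda$ has sum zero. If $\cO=\Aut(G)$, then $\alpha(c_y)=-\lambda(\{\infty\})[y]$ for every vertex $y$, and this is zero for $y\neq v$ by (a) with $C'=\{\infty\}$.

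So $\alpha$ sends a generating set into the fixed line $\R[v]$. It is therefore a homomorphism to that line, and it is defined on the image $\cO^1$ of $\Aut^1(G)$ in $\cO$. Its values on the standard generators of all the groups $M(x)$ are
\[
\alpha(\pi^v_C)=\lambda(C)[v]\ \text{ for large }C,\qquad\alpha(\pi^v_{u^\pm})=\tfrac12\lambda(\{u\})[v],
\]
and zero otherwise. Hence its image is infinite cyclic. We can also read off that $\iota_v$ sends $\alpha$ to $-\alpha$, that the other inversions preserve it, and that graph automorphisms send it to $\pm\alpha$. So $\ker\alpha\leq\cO^1$ is normal in $\cO$, with infinite virtually cyclic quotient. Such a group maps onto $\Z$ or onto the infinite dihedral group, and so acts on a line without a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
The four types of obstruction are dealt with by Propositions \ref{prop:O1}, \ref{prop:O2}, \ref{prop:O3} and \ref{prop:O4}.
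\end{proof}

Since Property (F$\R$) implies Property (FA), this also completes the proof of Corollary \ref{cor:main}. It remains to apply it to vertex-transitive graphs.

\transitive

\begin{proof}
The only non-empty set of vertices preserved by $\Aut(\Gamma)$ is $V$. In the Artin case there are at least three vertices and none is isolated, so (O3) and (O4) do not occur.

In (O2) the $C_i$ must cover $V$, so $N=\emptyset$ and $k=3$. Conversely, when $k=3$ the connected components form such an obstruction.

In (O1) we must have $S=\{\infty\}$, so $\cO=\Aut(G)$. The $K_i$ cover $V$ and have no edges between them, and the complement of each is connected. So $r=k=2$. Conversely, when $k=2$ the two connected components form such an obstruction, since vertices in different components are incomparable.
\end{proof}

\end{document}
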